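\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\xd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\wto}{\rightharpoonup}

\title[A short proof for nonlocal CH equations]{Degenerate nonlocal Cahn-Hilliard equations: a short Fourier proof of well-posedness, regularity and local asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlocal Cahn-Hilliard equation, degenerate potential, singular kernel, Fourier multiplier, nonlocal-to-local convergence, convection}
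\subjclass[2020]{45K05, 35K25, 35K55, 35B40}

\begin{document}

\begin{abstract}
A short proof is given of the theorems of Davoli, Ranetbauer, Scarpa and Trussardi on the convective nonlocal Cahn-Hilliard equation on the torus, with singular kernel and degenerate potential. An elementary lower bound on the symbol of the nonlocal operator replaces the Bourgain-Brezis-Mironescu and Ponce theory. Solutions are obtained from one sequence of ordinary differential equations, and one limit passage gives both existence and convergence to the local equation. Uniqueness, continuous dependence and higher regularity follow from one stability estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Cahn-Hilliard equation \cite{CH} describes phase separation in a binary mixture as the $H^{-1}$-gradient flow of $\int_\Omega(\frac12|\nabla u|^2+F(u))\xd x$, where $F$ is a double-well potential. In the model that G.~Giacomin and J.~Lebowitz \cite{GL} derived from a lattice gas, the Dirichlet integral gives way to an interaction energy
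\begin{equation}\label{eq:energy}
E_\ep(u)=\frac14\int_\Omega\int_\Omega K_\ep(x-y)\,|u(x)-u(y)|^2\xd x\xd y.
\end{equation}
If $K_\ep(z)=\rho_\ep(|z|)/|z|^2$ for a family of mollifiers $\rho_\ep$, then $E_\ep$ approximates the Dirichlet integral, by the work of J.~Bourgain, H.~Brezis and P.~Mironescu \cite{BBM}. The accompanying compactness theorem, for general radial mollifiers, is due to A.~C.~Ponce \cite{Ponce}.

Convergence of the evolutions was first obtained in \cite{MRT} for regular potentials. E.~Davoli, H.~Ranetbauer, L.~Scarpa and L.~Trussardi \cite{DRST} then treated, on the torus, possibly non-integrable kernels, a convection term, and degenerate potentials such as the logarithmic and the double-obstacle ones. They proved well-posedness, nonlocal-to-local convergence, and further regularity. Their construction regularizes the potential, adds local diffusion and viscosity, and runs a fixed-point argument in a fractional Sobolev space on top of the existence theory of \cite{CGS}. Their estimates use interpolation inequalities deduced by contradiction from \cite{Ponce}, and the limit operator is identified by convex analysis.

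Later contributions deal with Neumann conditions \cite{DST1,DST2}, convergence rates \cite{AH}, anisotropic kernels \cite{AT}, and nonlocal boundary conditions \cite{BF}. They too rely on Ponce's theorem, directly or through \cite[Lemma~4]{DRST}. In \cite{AT} solutions are built by regularizing the potential and discretizing in time.

The purpose of this paper is to prove the four theorems of \cite{DRST} using only textbook facts. There are three ingredients.
\begin{enumerate}
\item The nonlocal operator is a Fourier multiplier whose symbol is large at high frequencies, uniformly for small $\ep$ (Lemma~\ref{lem:symbol}). This gives the interpolation inequalities and the strong convergences. The local equation is simply the case $\ep=0$.
\item We use the Yosida approximation with Lipschitz constant $n$ together with a projection on frequencies at most $N$, where $N\geq n$. The approximate problem is a globally Lipschitz ODE, and $N\geq n$ makes the part of the nonlinearity discarded by the projection bounded in $L^2$. No auxiliary PDE is needed.
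\item Limits are taken one Fourier coefficient at a time, so the same lemma serves for $n\to\infty$ and for $\ep\to0$ (Lemma~\ref{lem:limit}). No operator has to be identified in the limit.
\end{enumerate}
The method is tied to the torus, and does not replace the works on bounded domains quoted above.

Several ideas are borrowed. Symbols of nonlocal diffusion operators are a standard tool in numerical analysis \cite{DY,AA}, and H.~Abels and C.~Hurm \cite{AH} used their convergence, which is Lemma~\ref{lem:symbol}(i), for the Cahn-Hilliard equation. Galerkin and Yosida approximations, applied one after the other, are classical. The test functions in our estimates are essentially those of \cite{DRST}. The control of the mean in Lemma~\ref{lem:static} is a variant of an argument of \cite{KNP,MZ}. The condition that $\gamma((u_0)_\Omega)$ be a singleton appears in \cite[Remark~3.10]{BF}. Regularity by time translations is a classical device for monotone evolutions \cite{Brezis}.

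Section~\ref{s:main} contains the setting, two preliminary lemmas and the statements. It also records two corrections that the statements of \cite{DRST} require (Remarks~\ref{rem:kappa} and~\ref{rem:multi}; we refer throughout to the arXiv version). Well-posedness is proved in Section~\ref{s:proof1}, convergence in Section~\ref{s:proof2}, and regularity in Section~\ref{s:proof3}.

\section{Setting and main results}\label{s:main}

\subsection{Hypotheses}
The following assumptions are always in force.
\begin{description}
\item[H1] $\Omega=\R^d/\mathbb Z^d$ with $d\in\{2,3\}$, and $T>0$. We put $Q:=(0,T)\times\Omega$ and represent differences of points of $\Omega$ in the cell $Z:=[-\frac12,\frac12]^d$. (Another flat torus only changes constants.)
\item[H2] For $\ep>0$, $K_\ep(z):=\rho_\ep(|z|)/|z|^2$, where $\rho_\ep\geq0$ is measurable and
\[
\int_0^\infty\rho_\ep(r)r^{d-1}\xd r=\frac{2\kappa}{M_d},\qquad
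\lim_{\ep\to0}\int_\delta^\infty\rho_\ep(r)r^{d-1}\xd r=0\quad\forall\,\delta>0.
\]
Here $\kappa>0$ is fixed and $M_d:=\int_{S^{d-1}}\sigma_1^2\xd\mathcal H^{d-1}(\sigma)$.
\item[H3] $\gamma=\partial\hat\gamma$, with $\hat\gamma:\R\to[0,+\infty]$ proper, convex and lower semicontinuous, and $\Pi:\R\to\R$ is Lipschitz with constant $C_\Pi$. The role of $F'$ is played by $\gamma+\Pi$.
\item[H4] $\beta\in L^2(0,T;L^\infty(\Omega;\R^d))$.
\end{description}
For $\ep\geq0$ we study the system
\begin{equation}\label{eq:P}\tag{$\mathrm P_\ep$}
\partial_tu-\Delta\mu+\dv(\beta u)=0,\qquad
\mu\in\bB_\ep u+\gamma(u)+\Pi(u),\qquad u(0)=u_0,
\end{equation}
where formally $\bB_\ep u=(K_\ep*1)u-K_\ep*u$ for $\ep>0$, and $\bB_0:=-\kappa\Delta$.

\begin{remark}\label{rem:kappa}
The limit operator $-\Delta$ of \cite{DRST} corresponds to $\kappa=1$, which is the normalization of \cite{DST2,AH}. The constant printed in \cite[H2]{DRST} corresponds to $\kappa=\frac14$. Leaving $\kappa$ free covers both. The further conditions of \cite{DRST} on the support of $\rho_\ep$, on $\gamma(0)$ and on the sign of $F$ will not be needed.
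\end{remark}

\subsection{Notation, preliminaries and comments}
Let $H:=L^2(\Omega)$ and $V:=H^1(\Omega)$, so that $V\subset H\subset V^*$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, also for vector fields, and $\|\cdot\|_\infty$ for the norm of $L^\infty(\Omega)$. The Fourier coefficients of $v$ are $\hat v(k)$, $k\in2\pi\mathbb Z^d$, its mean is $v_\Omega=\hat v(0)$, and $P_R$ is the projection on the modes $|k|\leq R$. If $w_\Omega=0$, we set
\[
\|w\|_*^2:=\|\nabla(-\Delta)^{-1}w\|^2=\sum_{k\neq0}|k|^{-2}|\hat w(k)|^2,
\]
a norm equivalent to that of $V^*$. Constants $C,c>0$ depend only on \textbf{H1}--\textbf{H3} and on their subscripts, and never on $\ep$ or $n$.

We use three standard facts; see \cite[Chapter~II]{Brezis} and \cite[Chapter~7]{GT}.
\begin{description}
\item[F1] For $n\in\mathbb N$, the function $\hat\gamma_n(r):=\min_s\{\hat\gamma(s)+\frac n2|r-s|^2\}$ is convex and $C^1$, and $0\leq\hat\gamma_n\leq\hat\gamma$. Its derivative $\gamma_n$ is $n$-Lipschitz, and $\gamma_n(r)\in\gamma(r-\gamma_n(r)/n)$.
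\item[F2] If $v_n\to v$ and $\xi_n\wto\xi$ in $L^2(Q)$, and $\xi_n\in\gamma(v_n)$ a.e., then $\xi\in\gamma(v)$ a.e.
\item[F3] If $v\in V$ and $g$ is Lipschitz, then $\|\nabla g(v)\|\leq\operatorname{Lip}(g)\|\nabla v\|$. Moreover, $\nabla v=0$ a.e.\ on each level set of $v$.
\end{description}

We define $\bB_\ep$ as the Fourier multiplier with symbol
\[
b_\ep(k):=\int_ZK_\ep(z)(1-\cos k\cdot z)\xd z\quad(\ep>0),\qquad b_0(k):=\kappa|k|^2,
\]
and put $D(\bB_\ep):=\{v\in H:\bB_\ep v\in H\}$. For $\ep>0$ and $v,\psi\in H$, Parseval's identity and Fubini's theorem give
\begin{equation}\label{eq:form}
\sum_kb_\ep(k)\hat v(k)\overline{\hat\psi(k)}
=\frac12\int_ZK_\ep(z)\big(v(\cdot+z)-v,\ \psi(\cdot+z)-\psi\big)\xd z,
\end{equation}
whenever the series converges absolutely or $\psi=v$. Thus $\bB_\ep:V\to V^*$ is the operator of \cite{DRST}, and the energy \eqref{eq:energy} equals
\[
E_\ep(v)=\frac12\sum_kb_\ep(k)|\hat v(k)|^2\in[0,+\infty].
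\]
This formula also defines $E_0$. We abbreviate $E_\ep(\nabla v):=\sum_jE_\ep(\partial_jv)$.

\begin{lemma}\label{lem:symbol}
\leavevmode
\begin{enumerate}
\item[(i)] For every $k$, $0\leq b_\ep(k)\leq b_0(k)$, and $b_\ep(k)\to b_0(k)$ as $\ep\to0$.
\item[(ii)] For every $M>0$ there are $R_M,\ep_M>0$ such that $b_\ep(k)\geq2M$ whenever $|k|>R_M$ and $0\leq\ep<\ep_M$.
\item[(iii)] Let $\ep\geq0$, $v\in D(\bB_\ep)$ and $\xi\in H$. If $(v(x)-v(y))(\xi(x)-\xi(y))\geq0$ for a.e.\ $(x,y)$, then $(\bB_\ep v,\xi)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<\delta<\frac12$.

(i) In polar coordinates, $\frac12\int_{\R^d}K_\ep(z)(k\cdot z)^2\xd z=b_0(k)$. We split this integral at $|z|=\delta$ and use $0\leq\frac12a^2-(1-\cos a)\leq a^4$ to get
\[
0\leq b_0(k)-b_\ep(k)\leq C\delta^2|k|^4+C|k|^2\int_\delta^\infty\rho_\ep(r)r^{d-1}\xd r.
\]
Now let $\ep\to0$ and then $\delta\to0$.

(ii) The image of the surface measure of $S^{d-1}$ under $\sigma\mapsto\sigma_1$ has density $2/\sqrt{1-t^2}$ on $(-1,1)$ if $d=2$, and $2\pi$ if $d=3$. Both are at least $2$, so for $s>0$
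\[
\int_{S^{d-1}}(1-\cos s\sigma_1)\xd\mathcal H^{d-1}(\sigma)\geq4\Big(1-\frac{\sin s}s\Big)\geq c\min\{s^2,1\}.
\]
Keeping only the region $|z|<\delta$, we find for $|k|>1/\delta$ that
\[
b_0(k)\geq b_\ep(k)\geq c\int_0^\delta\min\{|k|^2,r^{-2}\}\rho_\ep(r)r^{d-1}\xd r
\geq\frac c{\delta^2}\int_0^\delta\rho_\ep(r)r^{d-1}\xd r.
\]
The last integral exceeds $\kappa/M_d$ for all small $\ep$. It suffices to choose $\delta$ with $c\kappa/(M_d\delta^2)\geq2M$, and $R_M=1/\delta$.

(iii) For $\ep>0$ this follows from \eqref{eq:form}. The case $\ep=0$ follows by (i) and dominated convergence in the series.
\end{proof}

By (ii), for $0\leq\ep<\ep_M$ and $v\in H$,
\begin{equation}\label{eq:tail}
M\|v-P_{R_M}v\|^2\leq E_\ep(v).
\end{equation}
From now on we fix
\[
M_0:=2C_\Pi^2+2,\qquad\ep_0:=\ep_{M_0},\qquad C_0:=M_0R_{M_0}^2.
\]
Since $\|P_Rw\|\leq R\|w\|_*$ when $w_\Omega=0$, for $0\leq\ep<\ep_0$ we obtain
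\begin{align}
M_0\|w\|^2&\leq E_\ep(w)+C_0\|w\|_*^2&&\forall\,w\in H,\ w_\Omega=0,\label{eq:int1}\\
M_0\|\nabla v\|^2&\leq E_\ep(\nabla v)+C_0\|v\|^2&&\forall\,v\in V.\label{eq:int2}
\end{align}
The second inequality is the sum of the first over $w=\partial_jv$.

The next lemma bounds the singular term, for exact and approximate solutions alike.

\begin{lemma}\label{lem:static}
Let $\ep\geq0$ and let $J\subset\Int D(\gamma)$ be compact. Let $g$ be $\gamma$ or some $\gamma_n$, and let $P$ be the identity or some $P_N$. Suppose that $v=Pv\in D(\bB_\ep)$, $v_\Omega\in J$, $\xi\in H$, $\xi\in g(v)$ a.e., and $\mu:=\bB_\ep v+P(\xi+\Pi(v))\in V$. Then
\[
\|P\xi\|+\|\mu\|_V\leq C_J(1+\|v\|)^2(1+\|\nabla\mu\|).
\]
\end{lemma}

\begin{proof}
Put $\eta:=P\xi-\xi_\Omega$. By Lemma~\ref{lem:symbol}(iii), $(\bB_\ep v,\eta)=(\bB_\ep v,\xi)\geq0$. Hence $\|\eta\|^2\leq(\mu-\mu_\Omega-\Pi(v),\eta)$, and by Poincar\'e's inequality
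\[
\|\eta\|\leq\|\nabla\mu\|+C(1+\|v\|).
\]
Choose $\delta>0$ with $J+[-\delta,\delta]\subset\Int D(\gamma)$; on this compact set $\hat\gamma$ is bounded. Let $m:=v_\Omega$. As $g$ is the subdifferential of a convex function lying between $0$ and $\hat\gamma$, we have $\xi\,(m\pm\delta-v)\leq\hat\gamma(m\pm\delta)$ a.e. Integration gives
\[
\pm\delta\,\xi_\Omega\leq\hat\gamma(m\pm\delta)+(\xi,v-m)=\hat\gamma(m\pm\delta)+(\eta,v).
\]
Thus $|\xi_\Omega|\leq C_J(1+\|\eta\|\|v\|)$. Since $\mu_\Omega=\xi_\Omega+\Pi(v)_\Omega$, the claim follows.
\end{proof}

\subsection{Main results}

\begin{definition}\label{def:sol}
Let $\ep\geq0$. A solution of \eqref{eq:P} is a triplet
\[
u\in H^1(0,T;V^*)\cap L^2(0,T;V),\qquad\mu\in L^2(0,T;V),\qquad\xi\in L^2(0,T;H)
\]
such that $u(0)=u_0$ and, for a.e.\ time,
\begin{gather}
\langle\partial_tu,\varphi\rangle+(\nabla\mu,\nabla\varphi)=(\beta u,\nabla\varphi)\qquad\forall\,\varphi\in V,\label{eq:weak}\\
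\mu=\bB_\ep u+\xi+\Pi(u),\qquad\xi\in\gamma(u)\quad\text{a.e.\ in }\Omega.\label{eq:mu}
\end{gather}
\end{definition}

Every solution has $u\in C^0([0,T];H)$ with constant mean, and $\bB_\ep u\in L^2(0,T;H)$ by \eqref{eq:mu}. For $\ep=0$ the latter means $u\in L^2(0,T;H^2(\Omega))$. So this single definition reproduces both the nonlocal and the local notion of solution in \cite{DRST}.

We say that the data $(u_0,\beta)$ of \eqref{eq:P} are \emph{admissible with bounds $L,J$} if $L<+\infty$, $J\subset\Int D(\gamma)$ is compact, and
\[
\|u_0\|^2+\|\hat\gamma(u_0)\|_{L^1(\Omega)}+E_\ep(u_0)+\|\beta\|_{L^2(0,T;L^\infty(\Omega))}\leq L,\qquad(u_0)_\Omega\in J.
\]

\begin{theorem}[Well-posedness]\label{th1}
Let $0\leq\ep<\ep_0$. For all admissible data, \eqref{eq:P} has a solution. The functions $u$, $\mu-\mu_\Omega$ and $\xi-\xi_\Omega$ are unique, and so is the whole triplet if $\gamma((u_0)_\Omega)$ is a singleton. If $(u_0^i,\beta^i)$, $i=1,2$, are admissible with bounds $L,J$ and $(u_0^1)_\Omega=(u_0^2)_\Omega$, the corresponding solutions satisfy
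\begin{multline}\label{eq:dep}
\|u^1-u^2\|_{C^0([0,T];V^*)}^2+\|E_\ep(u^1-u^2)\|_{L^1(0,T)}\\
\leq C_L\Big(\|u_0^1-u_0^2\|_{V^*}^2+\|\beta^1-\beta^2\|_{L^2(0,T;L^3(\Omega))}^2\Big).
\end{multline}
\end{theorem}

\begin{theorem}[Local asymptotics]\label{th2}
For $0<\ep<\ep_0$, let $(u_\ep,\mu_\ep,\xi_\ep)$ solve \eqref{eq:P} with data $(u_{0,\ep},\beta)$ that are admissible with bounds independent of $\ep$. Assume that $u_{0,\ep}\wto u_0$ in $H$. Then $(\mathrm P_0)$ with data $(u_0,\beta)$ has a solution $(u,\mu,\xi)$, with $u$ unique, and as $\ep\to0$
\begin{align}
u_\ep&\to u&&\text{in }C^0([0,T];H)\cap L^2(0,T;V),\label{eq:c1}\\
\partial_tu_\ep&\wto\partial_tu&&\text{in }L^2(0,T;V^*).\label{eq:c2}
\end{align}
If $\gamma((u_0)_\Omega)$ is a singleton, then also
\begin{equation}\label{eq:c3}
\mu_\ep\wto\mu\quad\text{in }L^2(0,T;V),\qquad\xi_\ep\wto\xi\quad\text{in }L^2(0,T;H).
\end{equation}
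In general, \eqref{eq:c3} holds after subtracting spatial means, and every sequence $\ep_n\to0$ has a subsequence along which \eqref{eq:c3} holds for some solution $(u,\mu,\xi)$ of $(\mathrm P_0)$.
\end{theorem}

\begin{remark}\label{rem:multi}
The singleton condition is automatic for the polynomial, logarithmic and double-obstacle potentials. It is absent from \cite{DRST}, but without it the assertions on $\mu$ and $\xi$ are false. Take $\hat\gamma(r)=|r|$, $\Pi=0$ and $\beta=0$. For $u_0=0$, every measurable $a:(0,T)\to[-1,1]$ gives a solution $(0,a,a)$. For nonzero constants $u_{0,\ep}\to0$, the unique solution has $\mu_\ep=\xi_\ep=\operatorname{sign}u_{0,\ep}$, which need not converge.
\end{remark}

\begin{theorem}[Regularity]\label{th3}
In the setting of Theorem~\ref{th1}, assume that $u_0\in L^6(\Omega)$ and that $\mu_0:=\bB_\ep u_0+\xi_0+\Pi(u_0)\in V$ for some $\xi_0\in H$ with $\xi_0\in\gamma(u_0)$ a.e. Then every solution has the following properties.
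\begin{enumerate}
\item[(a)] If $\beta\in H^1(0,T;L^3(\Omega;\R^d))$, then $u\in W^{1,\infty}(0,T;V^*)\cap H^1(0,T;H)$.
\item[(b)] If moreover $\beta\in L^\infty(Q;\R^d)$, then $\mu\in L^\infty(0,T;V)$ and $\xi\in L^\infty(0,T;H)$.
\item[(c)] If moreover $\dv\beta\in L^\infty(0,T;L^3(\Omega))$, then $\mu\in L^2(0,T;H^2(\Omega))$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence in stronger topologies]\label{th4}
In the setting of Theorem~\ref{th2}, let each $u_{0,\ep}$ be as in Theorem~\ref{th3}, with $\sup_\ep(\|u_{0,\ep}\|_{L^6(\Omega)}+\|\mu_{0,\ep}\|_V)<+\infty$. Under the assumptions on $\beta$ in \emph{(a)}, \emph{(b)} or \emph{(c)}, the convergences of Theorem~\ref{th2} also hold weakly* in the respective spaces listed there.
\end{theorem}

\section{Proof of Theorem~\ref{th1}}\label{s:proof1}

Fix $\ep\in[0,\ep_0)$ and admissible data with bounds $L,J$.

\subsection{Approximation}
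Let $n\in\mathbb N$. By \textbf{F1}, the map $v\mapsto\int_\Omega\hat\gamma_n(v)$ is continuous on $H$ and $\hat\gamma_n\leq\hat\gamma$. We can therefore choose an integer $N=N(n)$ with
\begin{equation}\label{eq:N}
N\geq n,\qquad\int_\Omega\hat\gamma_n(P_Nu_0)\xd x\leq L+1.
\end{equation}
With $P:=P_N$, we consider in the finite-dimensional space $PH$ the problem
\begin{equation}\label{eq:ode}
\begin{gathered}
\partial_tu_n=\Delta\mu_n-P\dv(\beta u_n),\qquad u_n(0)=Pu_0,\\
\mu_n:=\bB_\ep u_n+P(\xi_n+\Pi(u_n)),\qquad\xi_n:=\gamma_n(u_n).
\end{gathered}
\end{equation}
The right-hand side of this ODE is globally Lipschitz in $u_n$, with a Lipschitz constant in $L^2(0,T)$. Hence there is a solution $u_n\in H^1(0,T;PH)$, and its mean is constantly $(u_0)_\Omega$.

\subsection{Uniform estimates}
We omit the index $n$ from $u_n,\mu_n,\xi_n$, and prove that
\begin{gather}
\sup_{[0,T]}\big(\|u\|^2+E_\ep(u)\big)+\int_0^T\!\big(E_\ep(\nabla u)+\|\nabla u\|^2+\|\nabla\mu\|^2+\|\partial_tu\|_{V^*}^2\big)\xd t\leq C_L,\label{eq:est1}\\
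\|\mu\|_{L^2(0,T;V)}+\|\xi\|_{L^2(0,T;H)}\leq C_{L,J}.\label{eq:est2}
\end{gather}
Set $\nu:=\bB_\ep u+P\xi$ and $G:=\beta u-\nabla\Pi(u)$. Then \eqref{eq:ode} reads
\begin{equation}\label{eq:odeweak}
(\partial_tu,\varphi)+(\nabla\nu,\nabla\varphi)=(G,\nabla\varphi)\qquad\forall\,\varphi\in PH.
\end{equation}
We take $\varphi=u+\nu$. Since $\partial_tu\in PH$, the first term is the time derivative of
\[
\Phi:=\frac12\|u\|^2+E_\ep(u)+\int_\Omega\hat\gamma_n(u)\xd x.
\]
By Lemma~\ref{lem:symbol}(iii) for $\bB_0$, we have $(\nabla\nu,\nabla u)=2E_\ep(\nabla u)+(\xi,-\Delta u)\geq2E_\ep(\nabla u)$. Young's inequality and \textbf{F3} then give
\begin{align*}
\Phi'+2E_\ep(\nabla u)+\tfrac12\|\nabla\nu\|^2
&\leq\|G\|^2+\tfrac12\|\nabla u\|^2\\
&\leq2\|\beta\|_\infty^2\|u\|^2+\big(2C_\Pi^2+\tfrac12\big)\|\nabla u\|^2.
\end{align*}
Adding $\|\nabla u\|^2$ to both sides and using \eqref{eq:int2}, we arrive at
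\[
\Phi'+E_\ep(\nabla u)+\|\nabla u\|^2+\tfrac12\|\nabla\nu\|^2\leq2\big(2\|\beta\|_\infty^2+C_0\big)\Phi.
\]
By \eqref{eq:N}, $\Phi(0)\leq2L+1$. Gronwall's lemma now yields \eqref{eq:est1}, because $\|\nabla\mu\|\leq\|\nabla\nu\|+C_\Pi\|\nabla u\|$ and, by \eqref{eq:odeweak}, $\|\partial_tu\|_{V^*}\leq\|\nabla\nu\|+\|G\|$.

Next, Lemma~\ref{lem:static} and \eqref{eq:est1} bound $\mu$ in $L^2(0,T;V)$ and $P\xi$ in $L^2(0,T;H)$. For the remaining part of $\xi$ we use $N\geq n$:
\[
\|\xi-P\xi\|\leq\frac1N\|\nabla\gamma_n(u)\|\leq\frac nN\|\nabla u\|\leq\|\nabla u\|.
\]
This proves \eqref{eq:est2}.

\subsection{Passage to the limit}
In Fourier variables, \eqref{eq:weak} and the equality in \eqref{eq:mu} say that for all $k$
\begin{equation}\label{eq:modes}
\frac{\mathrm d}{\mathrm dt}\hat u(k)+|k|^2\hat\mu(k)+ik\cdot\widehat{\beta u}(k)=0,\qquad
\hat\mu(k)=b_\ep(k)\hat u(k)+\hat\xi(k)+\widehat{\Pi(u)}(k).
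\end{equation}

\begin{lemma}\label{lem:limit}
Let $\ep_n\geq0$ be either constantly equal to $\ep$, or convergent to $\ep=0$. Let $(u_n,\mu_n,\xi_n)$ satisfy \eqref{eq:est1}--\eqref{eq:est2} with $\ep_n$ in place of $\ep$, and with constants independent of $n$. Assume that
\begin{enumerate}
\item[(a)] $u_n(0)\wto u_0$ in $H$;
\item[(b)] for each $k$, the triplet satisfies \eqref{eq:modes} with $b_{\ep_n}(k)$ for all large $n$;
\item[(c)] $\xi_n\in\gamma(v_n)$ a.e., where $v_n-u_n\to0$ in $L^2(Q)$.
\end{enumerate}
Then a subsequence converges to a solution $(u,\mu,\xi)$ of \eqref{eq:P}, weakly in the spaces of Definition~\ref{def:sol}. This solution satisfies \eqref{eq:est1}, and $\hat u_n(k)\to\hat u(k)$ uniformly on $[0,T]$ for every $k$.
\end{lemma}

\begin{proof}
The bounds provide a weakly convergent subsequence. Each $\hat u_n(k)$ then converges weakly in $H^1(0,T)$, hence uniformly; in particular $u(0)=u_0$. Since
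\[
\|(u_n-u)-P_R(u_n-u)\|_{L^2(Q)}\leq R^{-1}\|\nabla(u_n-u)\|_{L^2(Q)}\leq C_L/R
\]
for every $R>0$, it follows that $u_n\to u$ in $L^2(Q)$. Consequently $\Pi(u_n)\to\Pi(u)$ in $L^2(Q)$, $\beta u_n\to\beta u$ in $L^1(0,T;L^2(\Omega))$, and $\xi\in\gamma(u)$ by (c) and \textbf{F2}. By Lemma~\ref{lem:symbol}(i), $b_{\ep_n}(k)\to b_\ep(k)$. So every term of \eqref{eq:modes} passes to the limit, weakly in $L^1(0,T)$. Finally, \eqref{eq:est1} is preserved by weak lower semicontinuity of norms and by Fatou's lemma for the series defining the energies.
\end{proof}

The solutions of \eqref{eq:ode} satisfy (a). They satisfy (b) because $N(n)\to\infty$, and (c) with $v_n=u_n-\xi_n/n$, by \textbf{F1} and \eqref{eq:est2}. Hence \eqref{eq:P} has a solution obeying \eqref{eq:est1}.

\subsection{Continuous dependence}\label{ss:dep}
We allow a source term, which will be used again in Section~\ref{s:proof3}.

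\begin{lemma}\label{lem:stab}
Let $0\leq\ep<\ep_0$, $0<\tau\leq T$ and $\|\beta\|_{L^2(0,T;L^\infty(\Omega))}\leq L$. For $i=1,2$, let
\[
u^i\in H^1(0,\tau;V^*)\cap L^2(0,\tau;H),\qquad\mu^i\in L^2(0,\tau;V),\qquad\xi^i\in L^2(0,\tau;H)
\]
satisfy \eqref{eq:mu}. Suppose that $w:=u^1-u^2$ has zero mean and that, for a.e.\ time,
\[
\partial_tw-\Delta(\mu^1-\mu^2)+\dv(\beta w)=\dv f\quad\text{in }V^*,
\]
where $f\in L^1(0,\tau;L^2(\Omega;\R^d))$. Then
\[
\sup_{[0,\tau]}\|w\|_*^2+\int_0^\tau\big(E_\ep(w)+\|w\|^2\big)\xd t\leq C_L\Big(\|w(0)\|_*+\int_0^\tau\|f\|\xd t\Big)^2.
\]
\end{lemma}

\begin{proof}
We test with $(-\Delta)^{-1}w$ and use \eqref{eq:mu}. As $(\xi^1-\xi^2,w)\geq0$,
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_*^2+2E_\ep(w)
&\leq C_\Pi\|w\|^2+\big(\|\beta\|_\infty\|w\|+\|f\|\big)\|w\|_*\\
&\leq\big(C_\Pi+\tfrac12\big)\|w\|^2+\tfrac12\|\beta\|_\infty^2\|w\|_*^2+\|f\|\|w\|_*.
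\end{align*}
Since $C_\Pi+1\leq M_0$, inequality \eqref{eq:int1} gives
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_*^2+2E_\ep(w)+\|w\|^2\leq\big(\|\beta\|_\infty^2+2C_0\big)\|w\|_*^2+2\|f\|\|w\|_*.
\]
By Gronwall's lemma, the quantity to be estimated is at most
\[
C_L\Big(\|w(0)\|_*^2+\sup_{[0,\tau]}\|w\|_*\int_0^\tau\|f\|\xd t\Big),
\]
and Young's inequality absorbs the supremum.
\end{proof}

For two solutions with the same data, Lemma~\ref{lem:stab} with $f=0$ gives $u^1=u^2=:u$. By \eqref{eq:weak} and \eqref{eq:mu}, $\mu^1-\mu^2=\xi^1-\xi^2$ is then a function $a(t)$ of time alone. For a.e.\ $t$ with $a(t)\neq0$, the function $u(t)\in V$ takes its values a.e.\ in the countable set of points where $\gamma$ is multivalued. By \textbf{F3}, $\nabla u(t)=0$, so $u(t)\equiv(u_0)_\Omega$ and $\gamma((u_0)_\Omega)$ is not a singleton. This proves the uniqueness statements, without any use of admissibility.

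Since $u$ and $\nabla\mu$ are unique, \emph{every} solution with admissible data satisfies \eqref{eq:est1}. By Lemma~\ref{lem:static} with $P$ the identity, it also satisfies \eqref{eq:est2}.

To get \eqref{eq:dep}, we apply Lemma~\ref{lem:stab} with $\beta=\beta^1$ and $f=(\beta^2-\beta^1)u^2$. Indeed, $V\subset L^6(\Omega)$ and \eqref{eq:est1} give
\begin{equation}\label{eq:f}
\int_0^T\|f\|\xd t\leq\int_0^T\|\beta^1-\beta^2\|_{L^3(\Omega)}\|u^2\|_{L^6(\Omega)}\xd t\leq C_L\|\beta^1-\beta^2\|_{L^2(0,T;L^3(\Omega))}.
\end{equation}
The proof of Theorem~\ref{th1} is complete.\qed

\section{Proof of Theorem~\ref{th2}}\label{s:proof2}

Let $\ep_n\to0$ and write $u_n:=u_{\ep_n}$. The constants in \eqref{eq:est1}--\eqref{eq:est2} do not depend on $\ep$, so Lemma~\ref{lem:limit} applies with $v_n=u_n$. Along a subsequence we obtain a solution $(u,\mu,\xi)$ of $(\mathrm P_0)$ that satisfies \eqref{eq:est1} with $\ep=0$, together with \eqref{eq:c2} and \eqref{eq:c3}.

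To prove \eqref{eq:c1}, fix $M>0$ and let $R:=R_M$. We apply \eqref{eq:tail} to $u_n$ and its spatial derivatives with parameter $\ep_n$, and to $u$ and its spatial derivatives with parameter $0$. By \eqref{eq:est1}, as soon as $\ep_n<\ep_M$, the function $r_n:=(u_n-u)-P_R(u_n-u)$ satisfies
\[
\sup_{[0,T]}\|r_n\|^2+\int_0^T\|\nabla r_n\|^2\xd t\leq\frac{C_L}M.
\]
On the other hand, $P_R(u_n-u)\to0$ in $C^0([0,T];V)$, because it involves finitely many uniformly convergent coefficients. Letting $n\to\infty$ and then $M\to\infty$ gives \eqref{eq:c1} along the subsequence.

By Subsection~\ref{ss:dep} with $\ep=0$, the limits $u$, $\mu-\mu_\Omega$ and $\xi-\xi_\Omega$ do not depend on the subsequence. Neither do $\mu$ and $\xi$ if $\gamma((u_0)_\Omega)$ is a singleton. The corresponding convergences therefore hold for the whole family.\qed

\section{Proof of Theorems~\ref{th3}--\ref{th4}}\label{s:proof3}

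Here $C'$ denotes constants that may also depend on $L$, $J$, the assumed norms of $\beta$, and an upper bound for $\|u_0\|_{L^6(\Omega)}+\|\mu_0\|_V$, but not on $\ep$.

(a) Let $0<h<T$. We first apply Lemma~\ref{lem:stab} on $(0,h)$ to the solution and to the time-independent triplet $(u_0,\mu_0,\xi_0)$. The source is $f=\nabla\mu_0-\beta u_0$, and $\|f(t)\|\leq C'$ because $\beta\in C^0([0,T];L^3(\Omega;\R^d))$. Hence
\[
\|u(h)-u_0\|_*\leq C'h.
\]
We then apply the lemma on $(0,T-h)$ to the solution and to its translate by $h$. Now $f=(\beta(\cdot+h)-\beta)\,u(\cdot+h)$, and as in \eqref{eq:f} we get $\int_0^{T-h}\|f\|\xd t\leq C_Lh\|\partial_t\beta\|_{L^2(0,T;L^3(\Omega))}$. Therefore
\[
\sup_{t\in[0,T-h]}\|u(t+h)-u(t)\|_*^2+\int_0^{T-h}\|u(t+h)-u(t)\|^2\xd t\leq C'h^2.
\]
Dividing by $h^2$ and letting $h\to0$ bounds $\partial_tu$ by $C'$ in $L^\infty(0,T;V^*)\cap L^2(0,T;H)$.

(b) Taking $\varphi=\mu$ in \eqref{eq:weak} gives $\|\nabla\mu\|\leq\|\partial_tu\|_*+\|\beta\|_\infty\|u\|\leq C'$ for a.e.\ time. By Lemma~\ref{lem:static}, $\|\mu\|_V+\|\xi\|\leq C'$ for a.e.\ time.

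(c) We have $\Delta\mu=\partial_tu+u\dv\beta+\beta\cdot\nabla u$. The right-hand side is bounded by $C'$ in $L^2(Q)$, by (a), \eqref{eq:est1} and $V\subset L^6(\Omega)$. Together with (b), this bounds $\mu$ in $L^2(0,T;H^2(\Omega))$ and proves Theorem~\ref{th3}.

Under the hypotheses of Theorem~\ref{th4} all these bounds are uniform in $\ep$. Weak* compactness then upgrades the convergences of Theorem~\ref{th2} to the stated topologies.\qed

\end{document}
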